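\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{The Width of a Universal Trimer in a Three-Component Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the width parameter $\eta_*$ of an Efimov trimer that decays into closed-channel dimers. In three-component $^6$Li this parameter depends strongly on the magnetic field, which has been described by an empirical $1/E_b$ law \cite{wenz} and by models with adjustable constants. Within the zero-range two-channel model we obtain the leading contribution of each dimer in closed form. It is fixed by two-body data and the three-body parameter, oscillates log-periodically with the binding energy $E_b$, and is accompanied by a calculable shift of the resonance. We also prove an upper bound on $\eta_*$ that holds to all orders in the coupling. Using only the three-body parameters measured at high field, the result gives the size of $\eta_*$ at both low-field resonances and the apparent $1/E_b$ dependence between them.
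\end{abstract}

\maketitle

When particles interact resonantly, almost all details of their forces drop out of the low-energy physics, and the few numbers that remain are usually taken from experiment. For three particles with large scattering lengths, Efimov \cite{efimov} found a series of universal trimers whose sizes grow by factors of $e^{\pi/s_0}\approx22.7$, with $s_0=1.00624$. One wave number $\kappa_*$ fixes the whole series. In atomic systems the trimers can decay into a deeply bound dimer and an atom, and Braaten and Hammer \cite{braaten_review} showed that all such decays are described by one further number $\eta_*$. The universal theory does not predict its value.

Trimers reveal themselves in ultracold gases as resonances in the three-body loss \cite{kraemer}. A mixture of the three lowest hyperfine states of $^6$Li shows a narrow resonance at $127$\,G, a broad one near $500$\,G \cite{ottenstein,huckans}, and a very narrow one at $895$\,G \cite{williams}. Calculations with constant $\eta_*$ do not reproduce the two low-field resonances together \cite{bhkp,naidon09,floerchinger}. Wenz \emph{et al.}~\cite{wenz} resolved this by letting $\eta_*$ vary as the sum of the inverse binding energies $1/E_b$ of the least bound dimers. Their law is empirical, has a fitted prefactor and gives all dimers the same weight, and they left the calculation of $\eta_*(E_b)$ open. Rittenhouse \cite{rittenhouse} related $\eta_*$ to $E_b$ through a Landau-Zener model, again with an adjustable constant. Naidon and Ueda \cite{naidon11} included the dimers in a numerical two-channel calculation, whose range parameter had to be readjusted at low field. Explicit dimers have also been treated numerically for bosons \cite{lee,jona,kraats}. A scaling close to $1/E_b$ was later found for the distribution over vibrational product states in nonresonant Rb \cite{haze}, which is a different quantity from the width of a trimer.

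Here we derive the dependence of $\eta_*$ on the dimers analytically. The molecular level that receives the decay also pulls the scattering length away from its background value, so its coupling can be read off from two-body data. This leads to a law without a free prefactor, which gives the total width, its division among the dimers and the shift of the resonance. A bound valid at any coupling follows from the same analysis. We then apply the law to $^6$Li.

For equal densities $n$ of the three components, the loss coefficient is defined by $\dot n=-K_3n^3$. If the three scattering lengths have a common value $a<0$, it is \cite{braaten_review,bhkp}
\begin{equation}
K_3=\frac{16\pi^2C\,\sinh2\eta_*}{\sin^2[s_0\ln(D|a|\kappa_*)]+\sinh^2\eta_*}\,\frac{\hbar a^4}{m},
\label{K3}
\end{equation}
with $C\approx29.6$ and $D\approx0.664$. For unequal scattering lengths $K_3$ is known numerically \cite{bhkp}. In both cases the only three-body input is the complex parameter $\Lambda_*=\kappa_*e^{i\eta_*/s_0}$, and this is the quantity we calculate.

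We label each pair by the atom $i$ that it does not contain. At energy $-\hbar^2\kappa^2/m$ its scattering amplitude is proportional to $1/[\kappa+\alpha_i(\kappa)]$, and in the zero-range two-channel model
\begin{equation}
\alpha_i(\kappa)=-\frac1{a_{{\rm bg},i}}+\sum_{d\in i}\frac{g_d^2}{k_d^2-\kappa^2}.
\label{model}
\end{equation}
Each term describes a molecular level $d$ at an energy $E_d=\hbar^2k_d^2/m$ below threshold. The scattering length is $a_i=-1/\alpha_i(0)$, so the dimensionless couplings $\gamma_d=g_d^2/k_d^3$ obey
\begin{equation}
\sum_{d\in i}\gamma_dk_d=\frac1{a_{{\rm bg},i}}-\frac1{a_i}.
\label{gamma}
\end{equation}
Each level gives rise to a dimer, whose wave number $\kappa_d$ solves $\kappa_d+\alpha_i(\kappa_d)=0$ and whose open-channel admixture is $P_d=1/[1+\alpha_i'(\kappa_d)]$. For weak coupling $\kappa_d\approx k_d$, $E_b\approx E_d$ and $P_d\approx\gamma_d/2$.

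As usual in this model, a closed-channel molecule does not interact directly with the third atom. Everything at still shorter distances, including decay into deeper dimers, is contained in a parameter $\Lambda_0=\kappa_0e^{i\eta_0/s_0}$. The universal regime is the one in which the largest of the ratios $1/(k_d|a_i|)$, which we call $\delta$, is small.

Our first result is that in this regime, for weak coupling and small $\eta_0$,
\begin{align}
\eta_*&=\eta_0+\sum_d\eta_d,\qquad \eta_d=2w_d\sin^2\theta_d,
\label{law}\\
s_0\ln\frac{\kappa_*}{\kappa_0}&=\tanh(\pi s_0)\sum_dw_d\sin2\theta_d ,
\label{shift}
\end{align}
where
\begin{equation}
\theta_d=s_0\ln\frac{2k_d}{\kappa_0},\qquad
w_d=\frac{\pi\gamma_d}{6\mu'}=0.387\,\gamma_d
\label{theta}
\end{equation}
and the constant $\mu'$ is given in equation \ref{muprime}. The fraction of trimers that decay into dimer $d$ is $\eta_d/\eta_*$. With $w=\sum_dw_d$, the neglected terms are of order $w^2$, $w\eta_0$ and $w\delta\ln\delta$. If $a_i$ and $a_{{\rm bg},i}$ are negative, as in $^6$Li, equation \ref{gamma} implies $\gamma_d<\delta$. Weak coupling is then a consequence of universality and needs no separate assumption.

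For a pair with one level, equations \ref{gamma} and \ref{law} give
\begin{equation}
\eta_d=\frac{0.774}{k_d}\left(\frac1{a_{{\rm bg},i}}-\frac1{a_i}\right)\sin^2\!\left(s_0\ln\frac{2k_d}{\kappa_0}\right).
\label{explicit}
\end{equation}
To the same order this equals $1.55\,P_d\sin^2\theta_d$. The dimers therefore enter with their open-channel admixtures as weights, a dependence that was considered possible in \cite{wenz}. At fixed $g_d$ the envelope of $\eta_d$ is $E_b^{-3/2}$. Identical bosons correspond to three equal pairs.

Our second result does not require weak coupling. For $\delta\to0$, any number of levels at any energies, any $\eta_0\geq0$ and any $w<2$,
\begin{equation}
e^{-2\eta_*}\geq T_0\,e^{-2\eta_0}-(1-T_0)\coth\pi s_0,
\label{bound}
\end{equation}
with $T_0=[(2-w)/(2+w)]^2$. For $\eta_0=0$ this limits $\eta_*$ by two-body data alone whenever the right-hand side is positive, that is for $w\lesssim0.34$. At small $w$ it reads $\eta_*\leq2.004\,w$, while equation \ref{law} reaches $2w$.

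To derive these results we use the Skorniakov-Ter-Martirosian equations at zero energy, in the form with energy-dependent scattering lengths \cite{bhkp,naidon11}. Let $u_i/p^2$ be the $s$-wave amplitude for atom $i$ to recoil from the other two with wave number $p>0$, and set $\kappa=\sqrt3p/2$ and $x=\ln\kappa$ in a fixed unit. The equations are then convolutions in $x$,
\begin{equation}
\left[1+\frac{\alpha_i(\kappa)}{\kappa}\right]u_i=v_i\equiv\sum_{j\neq i}\lambda*u_j .
\label{stm}
\end{equation}
The kernel is $\frac{2}{\sqrt3\pi}\ln\frac{2\cosh x+1}{2\cosh x-1}$, and its Fourier transform is
\begin{equation}
\lambda(s)=\frac4{\sqrt3}\,\frac{\sinh(\pi s/6)}{s\cosh(\pi s/2)}.
\end{equation}
We write equation \ref{stm} with $\alpha_i=0$ as $Mu=0$. In Fourier space $M$ has the eigenvalue $\mu(s)=1-2\lambda(s)$ on the vector $\mathbf e=(1,1,1)/\sqrt3$, and the positive eigenvalue $1+\lambda(s)$ on the plane orthogonal to it. The only real zeros of $\mu$ are $\pm s_0$, and the slope at $s_0$ is
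\begin{equation}
\mu'=\frac1{s_0}+\frac\pi2\tanh\frac{\pi s_0}2-\frac\pi6\coth\frac{\pi s_0}6=1.3528 .
\label{muprime}
\end{equation}
The free solutions are thus the Efimov waves $\mathbf e\,e^{\pm is_0x}$, of which the one with the upper sign travels towards short distances. A three-body parameter $\Lambda$ selects the combination $\mathbf e\sin[s_0\ln(2\kappa/\Lambda)]$ \cite{gogolin}, which is proportional to
\begin{equation}
\mathbf e\left(e^{is_0x}+\rho\,e^{-is_0x}\right),\qquad \rho=-(\Lambda/2)^{2is_0}.
\label{rho}
\end{equation}
We denote the reflection amplitudes belonging to $\Lambda_0$ and $\Lambda_*$ by $\rho_0$ and $\rho_*$, so that $|\rho_*|=e^{-2\eta_*}$.

The two-body term splits exactly as $\alpha_i/\kappa=-1/(a_i\kappa)+V_i$, where
\begin{equation}
V_i(x)=-\sum_{d\in i}\frac{\gamma_d}{2\sinh(x-x_d)},\qquad x_d=\ln k_d .
\label{V}
\end{equation}
The first part acts at $\kappa\lesssim1/|a_i|$ and is the one kept in the universal theory. The second is localized around the levels. In between there is a range in which $u$ has the form \ref{rho}, and the value of $\rho$ in this range defines $\Lambda_*$ \cite{matching}. It is found by solving $(M+V)u=0$ with $V={\rm diag}(V_i)$, which is a scattering problem on a line.

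Let $r$ and $r'$ be the reflection amplitudes for waves incident from $x=-\infty$ and $x=+\infty$. Since $M$ and $V$ are symmetric, both waves have the same transmission amplitude $t$. Summing the reflections between the levels and the short-distance region, as in an interferometer \cite{rem}, gives
\begin{equation}
\rho_*=r+\frac{t^2\rho_0}{1-r'\rho_0}.
\label{moebius}
\end{equation}

Outgoing dimers correspond to the prescription $\kappa^2\to\kappa^2-i0$, that is to $V(x-i0)$. To avoid the poles we use complex scaling \cite{aguilar} and consider $V(x-i\varphi)$ for $0<\varphi<\pi$. Because
\begin{equation}
{\rm Im}\,\frac1{\sinh(y-i\varphi)}=\frac{\cosh y\,\sin\varphi}{|\sinh(y-i\varphi)|^2}>0,
\end{equation}
each of these potentials is bounded, integrable and purely absorbing. The scattering solution obeys $u=u_{\rm in}-GVu$, where $G=(M-i0)^{-1}$ has the kernel $(i/\mu')\,\mathbf e\mathbf e^Te^{is_0|x-x'|}$ at large separations. This equation has a unique solution \cite{fredholm}. Its optical theorem states that the sums of the squared incoming and outgoing amplitudes differ by
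\begin{equation}
|{\rm in}|^2-|{\rm out}|^2=-\frac2{\mu'}\int u^\dagger({\rm Im}\,V)\,u\,dx\geq0 .
\label{flux}
\end{equation}

A real translation of $V$ by $\xi$ leaves $t$ unchanged and multiplies $r$ and $r'$ by $e^{2is_0\xi}$ and $e^{-2is_0\xi}$. The amplitudes are analytic in $\xi$ for $0<{\rm Im}\,\xi<\pi$. The scattering matrix of $V(x-i\varphi)$ is therefore
\begin{equation}
S(\varphi)=\begin{pmatrix}r\,e^{-2s_0\varphi}&t\\ t&r'e^{2s_0\varphi}\end{pmatrix},
\label{S}
\end{equation}
where $r$, $r'$ and $t$ are the physical amplitudes. By equation \ref{flux} and continuity, $\|S(\varphi)\|\leq1$ for all $0\leq\varphi\leq\pi$.

The calculation is simplest at $\varphi=\pi/2$, where the potential becomes $-iU$ with
\begin{equation}
U_i=\sum_{d\in i}\frac{\gamma_d}{2\cosh(x-x_d)},\qquad
\frac1{\mu'}\int\mathbf e^TU\mathbf e\,dx=w .
\label{U}
\end{equation}
For a wave incident from $x=-\infty$, the asymptotic form of $G$ gives
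\begin{equation}
1-t=\frac1{\mu'}\int e^{-is_0x}\,\mathbf e^TUu\,dx .
\label{t}
\end{equation}
The reflected amplitude is minus the same expression with $e^{+is_0x}$. For small $w$ the Born series converges uniformly in the level positions \cite{fredholm}. We insert $u=\mathbf e\,e^{is_0x}$, use $\int e^{iqx}dx/\cosh x=\pi/\cosh(\pi q/2)$, and return to $\varphi=0$ with equation \ref{S}. Treating the other direction in the same way, we find up to $O(w^2)$
\begin{align}
t&=1-w,\nonumber\\
r&=-(1+\tanh\pi s_0)\sum_dw_d\,e^{2is_0x_d},\label{born}\\
r'&=-(1-\tanh\pi s_0)\sum_dw_d\,e^{-2is_0x_d}.\nonumber
\end{align}
To the same order, equation \ref{moebius} reads $\ln(\rho_*/\rho_0)=2(t-1)+r/\rho_0+r'\rho_0$. The left-hand side is $2is_0\ln(\Lambda_*/\Lambda_0)$, and $\rho_0=-e^{2is_0x_d-2i\vartheta_d}$ with $\vartheta_d=\theta_d-i\eta_0$. Hence
\begin{equation}
s_0\ln\frac{\Lambda_*}{\Lambda_0}=\sum_dw_d\left[\tanh(\pi s_0)\sin2\vartheta_d+2i\sin^2\vartheta_d\right].
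\end{equation}
For small $\eta_0$ the imaginary and real parts are equations \ref{law} and \ref{shift}.

To identify the individual decay channels we let $\varphi\to0$ in equation \ref{flux} and write $u_i=v_i/(1+V_i)$. Near a dimer, $1/(1+V_i)$ behaves as $P_d/(x-\ln\kappa_d-i0)$, so at any coupling the loss is
\begin{equation}
|{\rm in}|^2-|{\rm out}|^2=\frac{2\pi}{\mu'}\sum_i\sum_{d\in i}P_d\,|v_i(\ln\kappa_d)|^2 .
\label{partial}
\end{equation}
At lowest order $|v_i|^2=\frac43\sin^2\theta_d$, and the term of dimer $d$ is $4\eta_d$. This gives the branching ratios. It also explains the oscillation: the decay samples the Efimov standing wave at the single momentum that energy conservation allows for the recoiling atom.

We now prove inequality \ref{bound}. Let $T=|t|^2$. At $\varphi=\pi/2$, equation \ref{flux} gives $(2/\mu')\int u^\dagger Uu\,dx\leq1-T$. The Cauchy-Schwarz inequality applied to equation \ref{t} then yields
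\begin{equation}
(1-|t|)^2\leq|1-t|^2\leq\frac w2\left(1-|t|^2\right).
\end{equation}
It follows that $|t|\geq(2-w)/(2+w)$, or $T\geq T_0$.

It remains to bound the reflections. Call the diagonal entries of $S(\varphi)$, in either order, $b$ and $b'$. Since $\|S\|\leq1$, terminating one side with a reflection $z$ of modulus one gives $|b+t^2z/(1-b'z)|\leq1$. As $z$ goes around the unit circle, the second term takes every phase, and its modulus is at least $T/(1+|b'|)\geq T-|b'|$. Therefore $|b|\leq1-T+|b'|$. Using this at $\varphi=0$ and at $\varphi=\pi$, with $\epsilon=e^{-2\pi s_0}=0.0018$, we have
\begin{equation}
|r|\leq1-T+|r'|,\qquad |r'|/\epsilon\leq1-T+\epsilon|r| .
\end{equation}
Solving these two inequalities gives
\begin{equation}
|r|\leq\frac{1-T}{1-\epsilon},\qquad |r'|\leq\epsilon\,\frac{1-T}{1-\epsilon},
\label{rbounds}
\end{equation}
and so $|r|+|r'|\leq(1-T)\coth\pi s_0$. Equation \ref{moebius} implies $|\rho_*|\geq T|\rho_0|-|r'|-|r|$. Together with $T\geq T_0$ this is inequality \ref{bound}.

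Two features of equation \ref{law} survive beyond first order. The first is its average over one period of $\ln\kappa_0$. With $\Delta=t^2-rr'$, equation \ref{moebius} becomes $\rho_*=(r+\Delta\rho_0)/(1-r'\rho_0)$. For small $w$ this function has its zero inside the circle $|\rho_0|=e^{-2\eta_0}$ and its pole outside, so Jensen's formula gives $\langle\eta_*\rangle=\eta_0-\frac12\ln|\Delta|$. Reversing the sign of $U$ conjugates the potential $-iU$ and turns $S$ into $(S^*)^{-1}$. Thus $\ln|\Delta|=\ln|\det S|$ is odd in the couplings, and
\begin{equation}
\langle\eta_*\rangle=\eta_0+w+O(w^3).
\end{equation}

The second feature is the shape of the oscillation when there is a single dimer and $\eta_0=0$. One combination of the two scattering solutions then has $v_i(\ln\kappa_d)=0$. It contains no dimer wave and can be chosen real, so $|\rho_*|=1$ for some $\kappa_0$. By equation \ref{rbounds}, $|r'|<0.002$ at any coupling. To this accuracy $\rho_*=r+t^2\rho_0$ with $|r|=1-T$, which gives
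\begin{equation}
e^{-4\eta_*}=1-4T(1-T)\sin^2(\theta_d-\bar\theta).
\end{equation}
Here $T$ and the offset $\bar\theta$ depend only on the coupling. Zeros of three-body widths have been seen in numerical studies of other models \cite{happ}.

\begin{table}[b]
\caption{Contributions of the $^6$Li dimers to $\eta_*$ according to equation \ref{explicit}. At both fields $a_{12}=-125\,a_0$. The limits for the other two pairs follow from $|a_{13}|,|a_{23}|\geq|a_{12}|$. The totals include $\eta_0=0.016$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$B$ (G) & pair & $E_d/h$ (MHz) & $\sin^2\theta_d$ & $\eta_d$\\
\hline
122 & 12 & 1090 & 0.33 & 0.045\\
    & 13 & 1230 & 0.27 & $\leq0.035$\\
    & 23 & 1280 & 0.26 & $\leq0.032$\\
    & total & & & 0.06--0.13\\
\hline
485 & 12 & 119 & 0.98 & 0.40\\
    & 13 & 232 & 0.97 & $\leq0.29$\\
    & 23 & 290 & 0.92 & $\leq0.24$\\
    & total & & & 0.42--0.95\\
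\end{tabular}
\end{ruledtabular}
\end{table}

We now apply equation \ref{explicit} to $^6$Li, labeling the pairs by their hyperfine states. The relevant levels are singlet states and $a_{\rm bg}$ is the triplet scattering length $-2140\,a_0$ \cite{bhkp}. In equation \ref{model} a level reaches threshold at the field where the scattering length vanishes. These fields are $528$\,G, $568$\,G and $589$\,G for the pairs 12, 13 and 23 \cite{zeros}, and they determine $E_d$ at all other fields \cite{breit}. The pair 12 has two nearly degenerate levels, of which only the summed coupling in equation \ref{gamma} matters.

At $895$\,G all these levels lie above threshold. They cause no loss there and shift $\kappa_*$ by about one percent \cite{above}. We take $\Lambda_0$ to be independent of the field, and can then use the values measured at this resonance, $\kappa_0=6.9\times10^{-3}a_0^{-1}$ and $\eta_0=0.016$ \cite{williams}. No low-field loss data enter.

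Table \ref{tab} shows the result at $122$\,G and $485$\,G. These fields are close to the two resonances, and at both of them $a_{12}=-125\,a_0$ is the smallest of the three scattering lengths in magnitude \cite{bhkp}. At the lower field we obtain $\eta_*$ between $0.06$ and $0.13$. The fitted values are $0.072$ \cite{wenz}, $0.11$ \cite{bhkp} and $0.115$ \cite{naidon11}. At the upper field we obtain $0.42$ to $0.95$, while the empirical law of \cite{wenz}, evaluated with the energies in the table, gives about $0.5$.

The table also shows how a $1/E_b$ dependence can arise. Between the two fields the energy of the 12 level decreases by a factor of $9.1$ and its contribution grows by a factor of $8.9$. A factor of $3.0$ comes from $1/k_d$. The other factor of $3.0$ comes from the Efimov wave, which has an antinode near the recoil momentum at $485$\,G and approaches a node at $122$\,G. The exponent of one is thus a coincidence in our description, and we do not expect it in other species.

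The shift in equation \ref{shift} lowers $\kappa_*$ at $122$\,G by $6$ to $16\%$. The fits find it $5\%$ \cite{williams} and $8\%$ \cite{naidon11} lower than at high field. At $485$\,G the shift stays within about $6\%$, because $\sin2\theta_d$ is small where the loss is largest. This explains why $\eta_*$ can change by a large factor while the resonance position remains nearly constant, as was assumed in \cite{wenz}.

The accuracy of this comparison is limited, and the ranges in the table are not error bars. The expansion parameter $\delta$ is $0.19$ at $122$\,G and $0.57$ at $485$\,G. Using the exact $\kappa_d$ and $2P_d$ in place of $k_d$ and $\gamma_d$, which is equivalent at first order, changes the two 12 contributions to $0.026$ and $0.20$. Their ratio of $7.6$ again matches that of the binding energies, now $7.4$, but the absolute values are uncertain by a factor of about two. In addition, $k_dr_0$ is about $2.7$ and $0.9$ for the van der Waals length $r_0=62.5\,a_0$, so finite-range corrections are not small. Spin exchange with the third atom, which matters in $^7$Li \cite{kraats}, is not included. Our formulas are therefore controlled results for the model, but only estimates for $^6$Li, and we have not fitted the measured $K_3(B)$.

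In conclusion, we have calculated how closed-channel dimers determine the width of a universal trimer. Each dimer contributes its open-channel admixture times the intensity of the Efimov wave at the recoil momentum, with a universal coefficient, and shifts the resonance by a related amount. Beyond weak coupling, $\eta_*$ obeys a bound set by two-body data and the short-distance loss $\eta_0$. For $^6$Li the law connects the widths of all three loss resonances to the parameters of a single one and reproduces the trend found by Wenz \emph{et al.} Its most direct test would be a state-resolved measurement of the decay products, for which it predicts the fractions $\eta_d/\eta_*$. A quantitative test calls for a level that is deep compared to the trimer and shallow compared to the van der Waals energy.

\begin{thebibliography}{99}
\bibitem{matching} The matching neglects only terms that involve both parts of $\alpha_i/\kappa$. For $1/|a_i|\lesssim\kappa\lesssim k_d$ we have $V_i\sim\gamma_d\kappa/k_d$, so their product is of order $w\delta$ over a range of $x$ of length $\ln(1/\delta)$. This power counting gives the correction $w\delta\ln\delta$ quoted in the text.
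\bibitem{fredholm} The matrix $M^{-1}(s)-1$ decays exponentially and has only the simple poles $\pm s_0$ on the real axis. Hence $G=1+G_1$, where $G_1$ has a bounded kernel. For $0<\varphi<\pi$ the function $1+V$ has a bounded inverse and $|V|^{1/2}G_1|V|^{1/2}$ is a Hilbert-Schmidt operator, so the Fredholm alternative applies. If there is no incoming wave, equation \ref{flux} forces $\int u^\dagger({\rm Im}\,V)u\,dx=0$. Each $V_i$ either vanishes identically or has a strictly negative imaginary part, so $Vu=0$ and $u=-GVu=0$. The solution is thus unique and depends analytically on $V$. At $\varphi=\pi/2$ the norm of $U^{1/2}GU^{1/2}$ is at most $\sup_{i,x}U_i+{\rm const}\times\sum_i\int U_i\,dx$, which is bounded by a constant times $w$ for all $x_d$.
\bibitem{breit} A singlet level has no electronic magnetic moment, so $E_d$ is the threshold energy of the pair at the field $B$ minus its value at the zero crossing. Up to a common constant, the Breit-Rabi energies of the atoms are $-\frac{A}{2}\sqrt{1\pm2y/3+y^2}$ for states 1 and 2 and $\frac A2(1-y)$ for state 3, with $A=h\times228.2$\,MHz and $y=B/81.41$\,G. For $^6$Li, $\hbar^2/(ma_0^2)=h\times6.00\times10^5$\,MHz.
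\bibitem{above} For a level above threshold, $k_d^2$ is replaced by $-k_d^2$ in equation \ref{model} and its contribution to $V_i$ is $\gamma_d/[2\cosh(x-x_d)]$. This potential is real. To first order it changes $s_0\ln\kappa_*$ by $-w_d(1-\cos2\theta_d/\cosh\pi s_0)$. At $895$\,G the scattering lengths are $-8584\,a_0$, $-5702\,a_0$ and $-2893\,a_0$ \cite{williams} and the levels are about $1$\,GHz above threshold, which gives $w\approx0.007$.
\end{thebibliography}

\end{document}
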